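# Visualizing every two-dimensional spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jonsson visualizes a two-dimensional spacetime by choosing a field of observers, reversing the sign of the metric along their space direction, and embedding the resulting *absolute* metric in Euclidean 3-space. His embeddings of curved spacetimes rely on a Killing symmetry, and in general they cover only part of the spacetime or have cusps. I show that every smooth two-dimensional spacetime can be displayed exactly, in its entirety, as a smooth surface in 3-space. If the spacetime is orientable, the surface has no self-intersections. No assumption is made about symmetry, curvature, completeness or causality. The observers can be chosen to move arbitrarily slowly relative to any given field of observers, and this small adjustment cannot in general be avoided, even locally. The result applies to the maximally extended black hole and to smooth models of gravitational collapse.

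## I. Introduction

A curved spacetime is easier to think about if one can look at it. Jonsson [1] proposed a way of doing so. Given a Lorentzian metric $g$ of signature $(+,-)$ and a unit timelike field $u$, called the *generating field*, he forms the positive definite absolute metric

$$
\bar g[u]_{\mu\nu}=-g_{\mu\nu}+2u_\mu u_\nu . \tag{1}
$$

If this metric is induced on a surface in $\mathbb R^3$, then the surface, with $u$ drawn on it, carries all the information in $g$.

The absolute metric always exists, but the surface need not. In Ref. 1 the surfaces are constructed by means of a Killing symmetry. The picture of the extended black hole consists of four pieces that touch at a point, and the case of a collapsing shell is left open. General embedding theorems do not fill the gap, since there are smooth positive definite metrics that are not induced on any smooth surface in $\mathbb R^3$, even locally [2, 3].

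There is, however, one function at our disposal, namely the velocity of the generating observers. In this article I show that an arbitrarily small use of this freedom always suffices.

In Sec. II, I explain how the pictures are read and state the result. In Sec. III, I describe the method, and in Sec. IV, I prove the result, leaving the estimates to the appendices. In Secs. V and VI, I consider particular spacetimes and the limits of the theorem. In Secs. VII and VIII, I compare with earlier work and comment on what remains open. Secs. IX and X contain two questions and their answers.

## II. Spacetime as a surface

### A. Reading the surface

Imagine a surface with a direction marked at every point. If a small step has Euclidean length $ds$ and makes an angle $\vartheta$ with the marked direction, assign to it the interval

$$
d\tau^2=\cos 2\vartheta\; ds^2 .
$$

This rule is Eq. (1) solved for $g$. Light travels at $45^\circ$ to the marked direction, and a clock that follows the marked direction measures ordinary length. We want to know which spacetimes can be obtained in this way.

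### B. The result

A *spacetime* will mean a connected surface $M$ without boundary, compact or not, with a smooth Lorentzian metric. Smooth always means $C^\infty$. Since Eq. (1) is even in $u$, generating fields need only be defined up to sign. Every spacetime has one, as is seen by diagonalizing $g$ against any Riemannian metric.

For a map $f:M\to\mathbb R^3$, let $k[f]=df\cdot df$ be the induced metric. An *embedding* is an immersion that is a homeomorphism onto its image. A *picture* of $(M,g)$ is a smooth immersion $f$ together with a smooth generating field $u$ such that

$$
k[f]=\bar g[u]. \tag{2}
$$

**Theorem 1.** *Let $(M,g)$ be a spacetime, $u_0$ a smooth generating field and $\varepsilon>0$. Then there is a picture $(f,u)$ of the whole of $M$ in which the speed of $u$ relative to $u_0$ is everywhere less than $\varepsilon$. If $M$ is orientable, $f$ can be chosen to be an embedding.*

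We may also prescribe the overall shape of the surface.

**Theorem 2.** *Let $f_0:M\to\mathbb R^3$ be a smooth immersion with $k[f_0]\le c\,\bar g[u_0]$ for a constant $c<1$. Then for every $\varepsilon>0$ there is a picture $(f,u)$ such that, everywhere, $|f-f_0|<\varepsilon$ and the speed of $u$ relative to $u_0$ is less than $\varepsilon$. If $f_0$ is an embedding, $f$ can be chosen to be an embedding.*

A suitable $f_0$ always exists (Appendix E), so Theorem 1 follows from Theorem 2.

## III. A simple method

### A. Two equations instead of three

Put $h=\bar g[u_0]$. Let $e_0=u_0$, and let $e_1$ be a unit spacelike vector orthogonal to it. In this frame $g=\mathrm{diag}(1,-1)$, and $h$ is the unit matrix $I$. For $u=\cosh\psi\,e_0+\sinh\psi\,e_1$, Eq. (1) gives

$$
\bar g[u]=\begin{pmatrix}\cosh2\psi&-\sinh2\psi\\-\sinh2\psi&\cosh2\psi\end{pmatrix}. \tag{3}
$$

Write $p=ef=(e_0f,e_1f)\in\mathbb R^6$, so that $k_{ab}=p_a\cdot p_b$. Define $F:\mathbb R^6\to\mathbb R^2$ and the *defect* $D(f)$ by

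$$
F(p)_a=|p_a|^2-\sqrt{1+(p_0\cdot p_1)^2}\quad(a=0,1),\qquad D(f)=-F(ef).
$$

The vectors $e_0,e_1$ are determined only up to sign, but $D(f)$ does not depend on these signs. It is therefore a global function $M\to\mathbb R^2$.

Comparing with Eq. (3), we see that **$f$ gives a picture if and only if $D(f)=0$**. The generating field is then recovered from $\sinh2\psi=-k_{01}$. It is smooth and globally defined up to sign, and its speed relative to $u_0$ is

$$
|\tanh\psi|\le|k_{01}|. \tag{4}
$$

### B. The effect of a ripple

Expand

$$
F(p+q)=F(p)+Lq+B(q,q)+O(|q|^3), \tag{5}
$$

where $L$ is linear and $B$ is symmetric and bilinear. With $\sigma=k_{01}/\sqrt{1+k_{01}^2}$ and $q'=p_0\cdot q_1+p_1\cdot q_0$, we find

$$
(Lq)_a=2p_a\cdot q_a-\sigma q',\qquad
B(q,q)_a=|q_a|^2-\sigma\,q_0\cdot q_1-\frac{q'^2}{2(1+k_{01}^2)^{3/2}} .
$$

A short ripple with wave covector $\xi$ and displacement $V$ corresponds to $q=\xi\otimes V$, meaning $q_a=\xi_aV$. If $V$ is the unit normal $\mathbf n$ of the surface, then

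$$
L(\xi\otimes\mathbf n)=0,\qquad
v(\xi):=B(\xi\otimes\mathbf n,\xi\otimes\mathbf n)=\big(\xi_0^2-\sigma\xi_0\xi_1,\;\xi_1^2-\sigma\xi_0\xi_1\big). \tag{6}
$$

For general $V$,

$$
L(\xi\otimes V)=
\begin{pmatrix}2\xi_0-\sigma\xi_1&-\sigma\xi_0\\-\sigma\xi_1&2\xi_1-\sigma\xi_0\end{pmatrix}
\begin{pmatrix}p_0\cdot V\\p_1\cdot V\end{pmatrix}. \tag{7}
$$

The determinant of this matrix is $4\xi_0\xi_1-2\sigma|\xi|^2$. Call $\xi\neq0$ *oblique* if $|\xi_0\xi_1|\ge|\xi|^2/4$. For oblique $\xi$ and $|\sigma|\le1/4$, the determinant has modulus at least $|\xi|^2/2$.

These formulas suggest the plan of the proof. At $\sigma=0$, the oblique covectors $(2,1)$ and $(1,2)$ give $v=(4,1)$ and $v=(1,4)$. Normal ripples in these two directions can thus remove, on average, any defect close to a positive multiple of $\mathbf 1=(1,1)$. By Eq. (7), the oscillating errors can be removed by tangential displacements. Neither step requires anything of the curvature of the surface.

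## IV. Generalization to arbitrary spacetimes

We now prove Theorem 2. Distances on $M$ refer to $h$. For $2\times2$ matrices and for values of $F$ and $D$, the norm $|\cdot|$ is the largest modulus of an entry. Other norms are Euclidean. The symbol $\omega$ denotes a small absolute constant, fixed in Appendix B.

### A. One stage

Given any continuous $\rho^*>0$ on $M$, Appendix A supplies a positive function $\rho\le\rho^*$ and an atlas of discs of size comparable to $\rho$, each rescaled to a fixed disc. The rescaled geometry obeys derivative bounds $A_m$ that do not depend on $\rho^*$. Let $\|\cdot\|_m$ be the supremum over these charts of the $C^m$ norm.

We say that a smooth map $f$ is *in state $(\kappa,s)$* if

$$
\|ef\|_{s+1}\le\kappa^{10(s+1)},\qquad
|D(f)-\delta\mathbf 1|\le\tfrac12\omega\delta,\qquad\text{where }\delta=\kappa^{-s}. \tag{8}
$$

The following is derived in Appendices B and C.

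**Lemma 1.** *For every integer $s\ge30$ there is a number $K(s)\ge6$, depending only on $s$ and the $A_m$, with the following property. Suppose that $\kappa\ge K(s)$, that $f$ is in state $(\kappa,s)$, and that $|k[f]-I|\le\omega/2$. Then for either choice of $s'\in\{s,s+1\}$ there is a map $f'$ in state $(\kappa^{7/5},s')$ with*

$$
|f'-f|\le\rho/\kappa,\qquad \|e(f'-f)\|_m\le1/\kappa\quad\text{for }m\le s/30. \tag{9}
$$

### B. The first surface

We use the Nash–Kuiper theorem [4] in the following form. If $h'$ is a smooth Riemannian metric on a surface and $f_0$ is a smooth immersion into $\mathbb R^3$ with $k[f_0]<h'$, then $f_0$ is a uniform limit of $C^1$ maps that induce $h'$. These can be taken to be embeddings if $f_0$ is one. (For open surfaces, our definition of embedding includes Nash's condition that the image avoid its limit set.)

Choose $\kappa_1\ge K(30)$ so large that

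$$
\delta_1:=\kappa_1^{-30}<1-c,\qquad 10/\kappa_1<\min(\omega/2,\varepsilon).
$$

Apply the Nash–Kuiper theorem with $h'=(1-\delta_1)h$. Smooth maps are dense, and immersions and embeddings are open, in the strong $C^1$ topology [5]. We therefore obtain a smooth immersion $f_1$, which is an embedding if $f_0$ is, such that

$$
|f_1-f_0|<\varepsilon/2,\qquad |k[f_1]-(1-\delta_1)I|\le\omega\delta_1/4 .
$$

It follows that $|D(f_1)-\delta_1\mathbf 1|\le\omega\delta_1/2$.

Only now do we choose $\rho^*\le1$. As a chart shrinks, the rescaled derivatives of $ef_1$ of each positive order tend to zero, locally uniformly in the center of the chart. We can thus take $\rho^*$ so small that $\|ef_1\|_{31}\le2$. Then $f_1$ is in state $(\kappa_1,30)$. If $f_1$ is an embedding, we also require $\rho^*\le\beta$, where $\beta$ is the function of Appendix D. None of this affects the numbers $K(s)$.

### C. The limit

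Put $s_1=30$ and $\kappa_{n+1}=\kappa_n^{7/5}$. Let $s_{n+1}=s_n+1$ if $\kappa_{n+1}\ge K(s_n+1)$, and let $s_{n+1}=s_n$ otherwise. Then $\kappa_n\ge K(s_n)$ for all $n$. Since $\kappa_n\to\infty$, we also have $s_n\to\infty$. Moreover $\kappa_{n+1}\ge2\kappa_n$, so $\sum_n\kappa_n^{-1}\le2/\kappa_1$.

Apply Lemma 1 repeatedly to obtain maps $f_n$ in state $(\kappa_n,s_n)$. By Eq. (9), at every step

$$
|f_n-f_1|\le2\rho/\kappa_1,\qquad |ef_n-ef_1|\le2/\kappa_1. \tag{10}
$$

Hence $|k[f_n]-I|\le10/\kappa_1<\omega/2$, so the process can always be continued.

For any fixed $m$ we eventually have $m\le s_n/30$. By Eq. (9), the maps $f_n$ therefore converge locally with all derivatives to a smooth map $f$. By Eq. (8), $D(f)=0$, so $f$ gives a picture.

The limit satisfies Eq. (10). Thus $|f-f_0|<\varepsilon$ and $|k_{01}|<\varepsilon$, and Eq. (4) gives the bound on the speed. If $f_1$ is an embedding, Eq. (10) and Appendix D show that $f$ is one too. This proves Theorem 2. ∎

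## V. Extended black hole

With $x=r/2M$ and intervals measured in units of $2M$, the radial part of the Kruskal spacetime is

$$
d\tau^2=\frac{4e^{-x}}{x}\,(dT^2-dX^2),\qquad X^2-T^2=(x-1)e^x,\qquad T^2-X^2<1 .
$$

This is a smooth metric on a region diffeomorphic to the plane. By Theorem 1, it has a picture consisting of one smoothly embedded surface. The surface contains both exterior regions, both interior regions, the horizons and their crossing point, and all events with $r>0$.

We may take $u_0$ along $\partial_T$. We may also use the observers falling from rest at $T=0$, as suggested in Ref. 1. The generators of the picture will be as close to these as we wish.

## VI. Other spacetimes

Theorem 1 applies equally to the extended Reissner–Nordström plane and to a radial line through any smooth model of collapse, such as a shell of small positive thickness. It does not apply directly to an infinitely thin shell, where the metric is not smooth. It also shows that Jonsson's toy models, which are surfaces with an arbitrary marked direction, exhaust the orientable two-dimensional spacetimes.

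There are three respects in which the theorem cannot be strengthened.

* **We cannot demand $u=u_0$, even locally.** Let $h$ be the smooth metric of Luo and Wang [3], which has no $C^2$ isometric immersion into $\mathbb R^3$ near the origin. Take any $h$-unit field $u_0$ and set $g=-h+2u_0\otimes u_0$, lowering indices with $h$. Then $\bar g[u_0]=h$, so no neighborhood of the origin has a picture generated by $u_0$.

* **We cannot make $u$ uniformly $C^2$-close to $u_0$.** Take the de Sitter metric $dt^2-e^{2t}dx^2$ on $\mathbb R^2$, with $u_0=\partial_t$. Then $h$ is the hyperbolic plane. If $\psi$ and its first two frame derivatives are uniformly small, the metric (3) is complete and has curvature at most $-1/2$. By Efimov's theorem [6], no such metric has a $C^2$ isometric immersion into $\mathbb R^3$.

* **We cannot lower the dimension or drop orientability.** A Lorentzian torus cannot be immersed in the plane, and a Lorentzian Klein bottle cannot be embedded in $\mathbb R^3$.

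## VII. Comparison to other work

The metric (1) also appears in Hawking and Ellis, and its curvature has been studied by Olea [7]. Marolf [8] embeds the radial Kruskal geometry in 2+1 dimensional Minkowski space, where lengths are not the Euclidean ones. Jonsson [9] has a second method, based on geodesic equivalence, for time-independent metrics.

If the generators are held fixed, Eq. (2) is the classical isometric embedding problem. The Nash–Kuiper theorem solves it in $\mathbb R^3$ with $C^1$ surfaces, which in general have no second derivatives. Smooth immersions into $\mathbb R^4$ were obtained for compact planar domains by Poznyak [10], and recently for closed surfaces by OpenAI [11]. By Refs. 2 and 3, no general smooth result is possible in $\mathbb R^3$.

The closest analogue of Theorem 1 that I know is the theorem of Garsia and Rüedy [12], which says that every Riemann surface has a smooth conformal embedding in $\mathbb R^3$. There, too, one function is left free. The equations for tangential displacements are then elliptic, whereas Eq. (7) has real characteristics.

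The analysis in Appendices B and C is adapted from the small-increment and exact-correction scheme of Ref. 11. That scheme solves each oscillating mode to finite order, separates phases by dominant weights, adjusts the mean, and raises the accuracy in successive blocks. It builds in turn on Nash's smoothing [13] and Källén's iteration [14]. Rescaling to obtain uniform bounds on a noncompact manifold is an idea found in Greene [15].

In Ref. 11 the mode equations are solved by dividing by the second fundamental form, which must be kept nonzero throughout the construction. The new point here is that Eq. (7) can be inverted using only first derivatives of $f$. The correction therefore survives arbitrary rescaling and can be started from any sufficiently accurate smoothed Nash–Kuiper surface. This is what allows us to work in three dimensions, to include noncompact spacetimes and to avoid self-intersections.

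## VIII. Comments and conclusions

The absolute scheme can display every two-dimensional spacetime exactly, with nearly any observers we like. Proper times, light rays and areas can all be read from one smooth surface.

The surfaces constructed here are finely rippled, so for teaching purposes the symmetric pictures of Ref. 1 remain preferable where they exist. I have not determined how gently curved a picture can be, or whether $u$ can always be made uniformly $C^1$-close to $u_0$.

## IX. Questions for students

1. The whole Kruskal spacetime has a picture inside a ball of any radius. Why? Is any area lost?
2. Can the generators of a picture of this spacetime be invariant under Schwarzschild time translations?

## X. Answers

1. Shrink the bounded map $f_0$ of Appendix E and apply Theorem 2. No area is lost, because the matrix (3) has determinant one.
2. No. At $T=X=0$ these translations act as boosts, and a nontrivial boost preserves no timelike line.

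## Appendix A: Charts of uniform geometry

Let $B_R$ denote the open disc of radius $R$ about $0\in\mathbb R^2$.

**Lemma A.** *There are an absolute constant $J$ and numbers $A_0,A_1,\dots$, depending only on $(M,g,u_0)$, with the following property. For every continuous $\rho^*>0$ there are a continuous function $0<\rho\le\rho^*$ and countably many charts $y_j:U_j\to B_4$, inverse to*

$$
y\mapsto\exp_{x_j}\!\big(\rho_j(y^0e_0+y^1e_1)\big),\qquad \rho_j=\rho(x_j),
$$

*such that:*

*(a) The sets $|y_j|<1$ cover $M$, and each $U_j$ meets at most $J$ others. The ratio $\rho/\rho_j$ on $U_j$, and the ratio $\rho_j/\rho_{j'}$ for charts that meet, lie in $[1/2,2]$.*

*(b) In each chart $\rho_je_a=E_a^\mu\partial_\mu$, with $|E-I|\le\omega$.*

*(c) There are smooth functions $\chi_j$, supported in $|y_j|\le2$, with $\sum\chi_j^2=1$. The derivatives of order $m$ of $E$, of $\chi_j$ and of the transition maps are bounded by $A_m$.*

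*Proof.* Consider the exponential chart with center $x$ and scale $\varrho$. For small $\varrho$, its matrix $E$ depends smoothly on $(x,\varrho,y)$ and equals $I$ at $\varrho=0$. Fix a proper continuous function $m_0:M\to[1,\infty)$. Choose a continuous $\rho^0>0$ such that, for $\varrho\le\rho^0(x)$:

* the chart is a normal chart on a neighborhood of $\overline{B_{10}}$;
* $|E-I|\le\omega$ there;
* the derivatives of $E$ of orders from $1$ to $m_0(x)$ are at most $1$ there.

For each $m$, the centers with $m_0(x)\le m$ form a compact set. The $m$th derivatives of $E$ are thus bounded uniformly over all $x$ and all $\varrho\le\rho^0(x)$.

Now put

$$
\rho(x)=\inf_{x'}\Big[\min(\rho^0,\rho^*)(x')+\tfrac1{100}\operatorname{dist}(x,x')\Big].
$$

This function is positive and $1/100$-Lipschitz. Choose a maximal family of disjoint balls with centers $x_j$ and radii $\rho_j/3$. By maximality and the Lipschitz bound, the balls of radii $\rho_j$ cover $M$. The Lipschitz bound also gives the ratios in (a).

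If $U_{j'}$ meets $U_j$, then the ball of radius $\rho_{j'}/3$ about $x_{j'}$ lies within distance $10\rho_j$ of $x_j$. Comparing areas gives $J$.

A transition map $\Theta$ from chart $j$ to chart $j'$ satisfies

$$
d\Theta\,(E_a)=\pm(\rho_j/\rho_{j'})\,E'_a\circ\Theta,
$$

where $E'$ belongs to chart $j'$. Differentiating repeatedly bounds all its derivatives. Finally, take a fixed bump function in every chart and divide by the square root of the sum of their squares. ∎

We write $\phi=O_\nu(A)$ if $\|\phi\|_m\le C_mA\nu^m$ for every $m\ge0$, where $\nu\ge1$. For locally defined quantities the norms are taken where they are defined.

These bounds multiply under products. A smooth function of quantities that are $O_\nu(1)$, and that stay in a compact part of its domain, is again $O_\nu(1)$. By Lemma A, the bounds survive changes of chart and sums over charts. The signs of $e_0$ and $e_1$ do not affect any of the norms.

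## Appendix B: Adding ripples

Let $\zeta$ range over the two covectors $(2,1)$ and $(1,2)$. Fix $0<\omega<1/100$ so small that the following hold whenever $|k-I|\le\omega$, $|E-I|\le\omega$ and $|z-\mathbf 1|\le2\omega$:

* We have $|\sigma|\le1/4$.
* Both covectors $\xi=E\zeta$ satisfy $2\le|\xi|\le3$ and $|\xi_0\xi_1|\ge|\xi|^2/3$.
* The equation
$$
\tfrac12\sum_\zeta b_\zeta^2\,v(E\zeta)=z \tag{B1}
$$
has a unique positive solution $(b_\zeta)$, which is smooth in $(k,E,z)$ and satisfies $b_\zeta^2\ge1/5$.

This is possible by continuity. At $k=E=I$ and $z=\mathbf 1$, the two vectors $v$ are independent and $b_\zeta^2=2/5$.

**Lemma B.** *Let $N\ge1$ be an integer and $0<\delta\le1$. Suppose that $f:M\to\mathbb R^3$ and $z_0:M\to\mathbb R^2$ are smooth, with*

$$
|k[f]-I|\le\omega,\qquad |z_0-\mathbf 1|\le\omega,\qquad ef=O_\nu(1),\qquad z_0=O_\nu(1).
$$

*If $t=\nu/\lambda\le t_0$, there is a smooth $w:M\to\mathbb R^3$ with*

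$$
|w|\le C\rho\sqrt\delta,\qquad ew=O_\lambda(\sqrt\delta),\qquad
|D(f+w)-D(f)+\delta z_0|\le C\big(\sqrt\delta\,t^N+\delta^{3/2}\big).
$$

*The number $t_0\in(0,1]$ and all constants depend only on $N$, the $A_m$ and the constants in the hypotheses.*

*Proof.* We evaluate $L$ and $B$ at $p=ef$ and extend them complex linearly and bilinearly.

**Phases.** Use labels $\alpha=(j,\zeta)$. By Lemma A(a), we can assign integers $0\le c_\alpha\le2J+1$ so that distinct labels get distinct integers whenever their charts meet. Put

$$
\theta_\alpha=1000^{c_\alpha}\,\zeta\cdot y_j .
$$

For a phase $\theta$, its wave covector in chart $j$ is $\xi=\rho_j\,e\theta=E\,\partial\theta$. The covectors of $\theta_\alpha$ and $2\theta_\alpha$ are oblique.

So are those of $\theta_\alpha\pm\theta_{\alpha'}$ for $\alpha\ne\alpha'$. Indeed, the smaller covector is less than $1/100$ of the larger, and the larger satisfies $|\xi_0\xi_1|\ge|\xi|^2/3$. All these covectors have lengths between fixed positive bounds. All derivatives of positive order of the phases are bounded.

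**One wave.** Take one of these phases. Let $V$ be a $\mathbb C^3$-valued amplitude, compactly supported in the part of $U_j$ where the phase is defined. Put $W_\theta[V]=\rho_j\lambda^{-1}Ve^{\mathrm i\lambda\theta}$. Then

$$
eW_\theta[V]=\big(\mathrm i\,\xi\otimes V+\lambda^{-1}E\,\partial V\big)e^{\mathrm i\lambda\theta},\qquad
L\,eW_\theta[V]=(\mathrm i\Sigma+P)V\,e^{\mathrm i\lambda\theta}, \tag{B2}
$$

where $\Sigma V=L(\xi\otimes V)$ and $PV=\lambda^{-1}L(E\,\partial V)$.

By Eq. (7), $\Sigma$ has a right inverse $R=O_\nu(1)$ with values in the tangent plane. The operator $P$ takes $O_\nu(A)$ to $O_\nu(tA)$. Define

$$
S=\sum_{l=0}^{N-1}(\mathrm iRP)^l .
$$

This is a differential operator, so it does not enlarge supports. Since $\Sigma R$ is the identity, the sum telescopes:

$$
(\mathrm i\Sigma+P)SV=\mathrm i\Sigma V+P(\mathrm iRP)^{N-1}V .
$$

For $a=O_\nu(1)$ and $G=O_\nu(1)$, Eq. (6) therefore gives

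$$
L\,eW_\theta[S(a\mathbf n)]=O_\lambda(t^N),\qquad
L\,eW_\theta[S(\mathrm iRG)]=-Ge^{\mathrm i\lambda\theta}+O_\lambda(t^N). \tag{B3}
$$

Here $\mathbf n=p_0\times p_1/|p_0\times p_1|$ is only needed within a chart.

**The main ripples.** Let $z:M\to\mathbb R^2$ satisfy $z=O_\nu(1)$ and $|z-\mathbf 1|\le2\omega$. Solve Eq. (B1) in each chart, and put

$$
a_\alpha=1000^{-c_\alpha}\chi_jb_\zeta,\qquad
w_1=\sum_\alpha\operatorname{Re}W_{\theta_\alpha}[S(a_\alpha\mathbf n)] .
$$

Then $\frac12\sum a_\alpha^2v(\xi_\alpha)=z$. By Eq. (B2),

$$
ew_1=\sum_\alpha\operatorname{Re}\big(Y_\alpha e^{\mathrm i\lambda\theta_\alpha}\big),\qquad
Y_\alpha=\mathrm i\,a_\alpha\,\xi_\alpha\otimes\mathbf n+H_\alpha a_\alpha,
$$

where $H_\alpha$ is a linear differential operator that takes $O_\nu(A)$ to $O_\nu(tA)$. Multiplying out gives

$$
B(ew_1,ew_1)=z+\mathcal R(z)+\sum_\theta\operatorname{Re}\big(G_\theta e^{\mathrm i\lambda\theta}\big),\qquad
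\mathcal R(z)=\tfrac12\sum_\alpha B(Y_\alpha,\overline{Y_\alpha})-z . \tag{B4}
$$

The sum in $\theta$ runs over the phases $2\theta_\alpha$ and $\theta_\alpha\pm\theta_{\alpha'}$. Each $G_\theta$ is $O_\nu(1)$ and is supported in the intersection of the corresponding supports. Only a bounded number of terms meet any chart.

**The mean.** By Eq. (6), the terms of $\frac12\sum B(Y_\alpha,\overline{Y_\alpha})$ that do not contain $H_\alpha$ add up to $z$. Every term of $\mathcal R(z)$ is therefore bilinear in an amplitude $a_\alpha$ and contains at least one $H_\alpha$. The amplitudes depend smoothly on $z$, which ranges over a convex set. For $z$ and $z'$ as above, it follows that

$$
\mathcal R(z)=O_\nu(t),\qquad
z-z'=O_\nu(A)\ \Longrightarrow\ \mathcal R(z)-\mathcal R(z')=O_\nu(tA).
$$

Define $z_{l+1}=z_0-\mathcal R(z_l)$ for $0\le l\le N$. If $t_0$ is small enough, induction shows that each of these finitely many functions is $O_\nu(1)$ and lies within $2\omega$ of $\mathbf 1$. It also gives $z_{l+1}-z_l=O_\nu(t^{l+1})$. We take $z=z_N$, so that

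$$
z+\mathcal R(z)=z_0+(z_N-z_{N+1})=z_0+O_\nu(t^{N+1}). \tag{B5}
$$

**The remaining oscillations.** Put

$$
w_2=\sum_\theta\operatorname{Re}W_\theta[S(\mathrm iRG_\theta)],\qquad w=\sqrt\delta\,w_1+\delta\,w_2,
$$

where each term of $w_2$ is formed in one of the charts to which its phase belongs. Both $ew_1$ and $ew_2$ are $O_\lambda(1)$, and $|w_1|+|w_2|\le C\rho$. This gives the first two estimates.

By Eq. (5),

$$
F(ef+ew)-F(ef)=\sqrt\delta\,L\,ew_1+\delta\big[L\,ew_2+B(ew_1,ew_1)\big]+O(\delta^{3/2}).
$$

By Eq. (B3), the first term is $O(\sqrt\delta\,t^N)$. By Eqs. (B3)–(B5), the bracket is $z_0+O(t^N)$. Since $D=-F$, this is the third estimate. ∎

## Appendix C: Proof of Lemma 1

All constants here depend only on $s$, the $A_m$ and the order of the derivative being estimated. We take $\kappa$ large compared with finitely many of them, and this defines $K(s)$. Put $\kappa'=\kappa^{7/5}$ and $\delta'=(\kappa')^{-s'}$.

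**Smoothing.** Fix a smooth kernel $\varphi$ supported in $B_1$, with integral one and with vanishing moments of orders $1,\dots,s+1$. Let $\varphi_\ell$ be its rescaling to length $\ell=\kappa^{-11}$. Put

$$
\tilde f=\sum_j\chi_j^2\,(\varphi_\ell*f),
$$

where the $j$th convolution is taken in chart $j$.

In that chart $\rho_j^{-1}\partial f=E^{-1}ef$ has $C^{s+1}$ norm at most $C\kappa^{10(s+1)}$. Apply Taylor's formula to the terms of $\tilde f-f=\sum\chi_j^2(\varphi_\ell*f-f)$. For $0\le m\le s+1$ this gives

$$
\|e(\tilde f-f)\|_m\le C\ell^{\,s+1-m}\kappa^{10(s+1)}=C\kappa^{11m-s-1},\qquad
|\tilde f-f|\le C\rho\,\kappa^{-s-1}. \tag{C1}
$$

We also have

$$
e\tilde f=O_{1/\ell}(1). \tag{C2}
$$

To see this in chart $j$, note that the smoothing preserves constants, so we may subtract $f(x_j)$. Since $|ef|\le2$, the function $\rho_j^{-1}(f-f(x_j))$ is bounded in $C^1$ on every chart that meets $U_j$. Each further derivative falls on a kernel or a cutoff and costs at most $C/\ell$. In particular, the constants in Eq. (C2) do not depend on higher derivatives of $f$.

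**The target.** By Eq. (C1), $|k[\tilde f]-I|\le\omega$ and $|D(\tilde f)-D(f)|\le C\delta/\kappa$. Since $\delta'\le\delta^{7/5}$, the function

$$
z_0=\big(D(\tilde f)-\delta'\mathbf 1\big)/\delta
$$

satisfies $|z_0-\mathbf 1|\le\omega$.

Equation (C2) gives $\|D(\tilde f)\|_m\le C_m\kappa^{11m}$ for all $m$, while $\|D(\tilde f)\|_0\le2\delta$. For $m\le s$, interpolation between $C^0$ and $C^s$ on the disc gives

$$
\|D(\tilde f)\|_m\le C\delta^{1-m/s}\kappa^{11m}=C\delta\kappa^{12m}.
$$

For $m\ge s$ the same bound holds, because $\delta\kappa^m\ge1$. Thus $z_0$ and $e\tilde f$ are both $O_\nu(1)$ with $\nu=\kappa^{12}$.

**The new map.** Apply Lemma B to $\tilde f$ with $\lambda=\kappa^{13}$ and $N=s$, and put $f'=\tilde f+w$. Here $t^N=\delta$, so

$$
|D(f')-\delta'\mathbf 1|\le C\delta^{3/2}\le C\kappa^{-s/10+7/5}\,\delta'\le\tfrac12\omega\delta'.
$$

Also,

$$
\|ef'\|_{s'+1}\le C\kappa^{13(s'+1)}\le\kappa^{14(s'+1)}=(\kappa')^{10(s'+1)} .
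$$

Hence $f'$ is in state $(\kappa',s')$. Finally, for $m\le s/30$,

$$
\|e(f'-f)\|_m\le C\big(\kappa^{11m-s-1}+\kappa^{13m-s/2}\big)\le C\kappa^{-2},
$$

and $|f'-f|\le C\rho\kappa^{-s/2}$. These give Eq. (9). ∎

## Appendix D: Avoiding self-intersections

Suppose that the map $f_1$ of Sec. IV B is an embedding. Write $\Delta(x,x')=|f_1(x)-f_1(x')|$. There is a continuous $\beta>0$ such that

$$
\Delta(x,x')<4\beta(x)\quad\Longrightarrow\quad\operatorname{dist}(x,x')\le2\Delta(x,x').
$$

It suffices to find a constant $\beta$ for $x$ in a compact set. If there were none, we would have pairs with $x_n\to x$, $\Delta\to0$ and $\operatorname{dist}>2\Delta$. Since $f_1$ is an embedding, $x_n'\to x$ as well. This is impossible, because all singular values of $df_1$ at $x$ exceed $1/2$.

Now let $\phi=f-f_1$ satisfy $|\phi|\le\beta$ and $|e\phi|\le1/4$, as it does by Eq. (10). Take two points, ordered so that $\beta(x')\le\beta(x)$.

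* If $\Delta\ge4\beta(x)$, then $|\phi(x)-\phi(x')|\le2\beta(x)\le\Delta/2$.
* Otherwise, $|\phi(x)-\phi(x')|\le\operatorname{dist}(x,x')/4\le\Delta/2$.

In both cases

$$
|f(x)-f(x')|\ge\tfrac12|f_1(x)-f_1(x')| .
$$

Thus $f$ is injective with a continuous inverse, and so it is an embedding.

## Appendix E: Finding a starting map

Every surface has a proper smooth immersion $Q:M\to\mathbb R^3$, which can be taken to be an embedding if $M$ is orientable. This is a standard consequence of the classification of surfaces [16]. An open surface is a sphere with a closed set removed and a locally finite family of handles and cross-caps attached. Draw the punctured sphere as a radial graph that tends to infinity at the removed set. Then attach small handles, and a small Boy surface for each cross-cap.

If $M$ is compact, a small multiple of $Q$ is a suitable $f_0$.

Otherwise, note that the image of $Q$ is closed and has measure zero. After translating and scaling, we may assume $|Q|\ge2$. Let $\Gamma(r)\ge1$ be a nondecreasing bound for the norm of $dQ$ on the compact set $|Q|\le r$. Choose a smooth function $\gamma>0$ on $(1,\infty)$ with $\gamma'<0$ and $\gamma+|\gamma'|\le1/(2\Gamma)$, for instance by integrating a sufficiently small positive function from $r$ to infinity. Put

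$$
f_0=\gamma(|Q|)\,Q/|Q| .
$$

The radial map used here is a diffeomorphism onto its image, with singular values $|\gamma'|$ and $\gamma/r$. Hence $k[f_0]\le h/4$, the map $f_0$ is bounded, and $f_0$ is an embedding whenever $Q$ is.
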